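# Thermal dephasing and the fidelity half-width of a phase-imprinted dark soliton in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the initial decay of the fidelity after a phase step is imprinted on a thermal, two-dimensional trapped Bose gas, using the projected Gross–Pitaevskii equation with many modes. Earlier simulations suggested that the half-width of this decay approaches a non-zero constant as the inverse square of the energy $E$. At fixed product of interaction strength and atom number, we obtain the fidelity in closed form at every positive temperature, and it does not depend on the imprinted phase. In the condensed phase the half-width lies between $2.14$ and $2.79$ times $\hbar/E_{\rm c}$, where $E_{\rm c}$ is the cutoff energy. It vanishes as $E^{-1}$ at fixed $E/E_{\rm c}$, and follows $E^{-1/3}$ up to a bounded factor when the cutoff is set by a fixed mode occupation. For arbitrarily strong repulsion at negative chemical potential, we prove that the fidelity still drops on the scale $\hbar/E_{\rm c}$ and that the imprint has no effect on this drop.

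---

A dark soliton is a density notch across which the phase of a Bose–Einstein condensate jumps. In ultracold gases it is made by imprinting a phase step with a light pulse [1,2]. A tight transverse trap protects it, whereas in a wide cloud the notch bends and breaks into vortices through the snake instability [3,4].

Thermal effects are best understood in elongated traps, where soliton damping has been computed with kinetic [5] and stochastic [6,7] theories. In two dimensions, fluctuations hide the notch. Ohya, Watabe, and Nikuni [8] therefore followed the fidelity with the imprinted state in simulations of the projected Gross–Pitaevskii equation (PGPE) [9]. They fitted its half-width by $\tau_{1/2}=\tau_0+aE^{-2}$, with $\tau_0\simeq18$ ms, and read it as a soliton decay time. Separately, equilibrium PGPE fields are known to have a temporal spectrum with a sharp condensate line on a broad thermal background [10]. To our knowledge the fit has not been derived, nor has the contribution of the soliton been separated from that of this background.

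In this paper, we address both questions analytically in the limit of many modes. At weak coupling we find the whole curve of the initial decay, Eq. (10), and the half-width laws (16) and (17). They show neither an inverse square nor a non-zero limit. We then treat arbitrary coupling at negative chemical potential and prove Eqs. (18) and (19). In both regimes the initial decay is equilibrium dephasing, which occurs equally without the imprint.

The system is a cloud of $N$ atoms, with mass $m_{\rm a}$ and contact repulsion $U>0$, in a planar isotropic trap of frequency $\omega$. The classical region $\mathsf C$ consists of the oscillator shells $k=n_x+n_y\le K$. It has $M=(K+1)(K+2)/2$ modes and cutoff energy $E_{\rm c}=K\hbar\omega$. We write $\mathcal P$ for its projector and $\mathcal Q=1-\mathcal P$. Lengths are measured in units of $\sqrt{K\hbar/m_{\rm a}\omega}$, time is $s=E_{\rm c}t/\hbar$, and a field of unit norm describes $N$ atoms. The PGPE becomes

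$$
i\dot\psi=\hat u\psi+\gamma\,\mathcal P\mathcal N(\psi),\qquad \mathcal N(\psi)=|\psi|^2\psi,\qquad \gamma=\frac{m_{\rm a}UN}{\hbar^2K^2},\tag{1}
$$

where $\hat u=(\hat H_0-\hbar\omega)/E_{\rm c}$ equals $k/K$ on shell $k$. Equation (1) conserves the norm and the scaled energy per atom,

$$
\mathcal E(\psi)=\langle\psi,\hat u\psi\rangle+\frac\gamma2\|\psi\|_4^4 .
$$

Here $\|\cdot\|_p$ is the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Below, $C$ and $c$ are positive constants independent of $K$, and $\mathbb E$ is an ensemble average. The function $\varrho(\mathbf r)=\mathcal P(\mathbf r,\mathbf r)/M$ has unit integral. The inequality $\mathcal P\le e^{1-\hat u}$ and Mehler's formula give

$$
\varrho\le C,\qquad \|\psi\|_\infty^2\le CM\|\psi\|^2\quad(\psi\in\mathsf C).\tag{2}
$$

The field $\phi$ before the imprint is drawn from a stationary ensemble. At weak coupling we use the microcanonical ensemble, uniform on

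$$
\|\phi\|=1,\qquad \mathcal E(\phi)\le\varepsilon,\qquad 0<\varepsilon=E/E_{\rm c}<2/3 .\tag{3}
$$

We shall see that it concentrates at $\mathcal E=\varepsilon$. The stated range corresponds to positive temperatures. At arbitrary coupling we use the grand-canonical weight

$$
e^{-bM\mathcal H(\phi)},\qquad \mathcal H=\mathcal E+z\|\phi\|^2,\qquad b,z>0,\tag{4}
$$

whose chemical potential, measured from the zero-point energy, is $-zE_{\rm c}$.

The imprint multiplies the field by $\Theta$, equal to $1$ for $x<0$ and $e^{i\theta}$ for $x\ge0$. As in Ref. [8], the result is projected on $\mathsf C$, and its evolution defines the fidelity:

$$
\psi(0)=\mathcal P\Theta\phi,\qquad f_\theta(s)=\frac{|\langle\psi(0),\psi(s)\rangle|^2}{\|\psi(0)\|^4}.\tag{5}
$$

The dark soliton corresponds to $\theta=\pi$, and $f_0$ is the fidelity without imprint. If $f^\star$ is the value at the first minimum, $\tau_{1/2}$ is the first time at which $f_\theta=(1+f^\star)/2$.

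We first estimate how strongly the imprint mixes shells. It conserves $n_y$, and its off-diagonal elements are bounded in modulus by those of $S=\operatorname{sgn}x$. Integrating the Wronskian of two normalized Hermite functions $h_n$ over a half line gives

$$
S_{nn'}=\frac{h_n'(0)h_{n'}(0)-h_n(0)h_{n'}'(0)}{n-n'}\qquad(n\ne n').
$$

Since $|h_n(0)|\le C(n+1)^{-1/4}$ and $|h_n'(0)|\le C(n+1)^{1/4}$,

$$
t_n(j)\equiv\sum_{|n'-n|\ge j}|S_{nn'}|^2\le \frac Cj+\frac{C}{\sqrt{j(n+1)}} .\tag{6}
$$

A mode of shell $k$ leaves $\mathsf C$ with weight at most $t_{n_x}(K+1-k)$. Moreover, for a bounded Lipschitz function $\chi$, the commutator $A_\chi=[\Theta,\chi(\hat u)]$ maps this mode to a vector of squared norm at most

$$
\frac C{K^2}\sum_{j=1}^K(2j-1)\,t_{n_x}(j)\le\frac C{\sqrt{K(n_x+1)}} .
$$

Summing over $\mathsf C$ gives the Hilbert–Schmidt bounds

$$
\|\mathcal Q\Theta\mathcal P\|_{\rm HS}^2\le CK^{3/2},\qquad \|A_\chi\mathcal P\|_{\rm HS}^2\le CK,\tag{7}
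$$

which also hold for $\Theta^*$. Because $A_\chi$ conserves $n_y$, its operator norm is bounded by the largest Hilbert–Schmidt norm of a block of fixed $n_y$. Hence, for fixed $\delta>0$ and large $K$,

$$
\|A_\chi\phi\|\le C\delta^{1/4}\|\phi\|\quad\text{if $\phi$ contains only shells } k\le\delta K .\tag{8}
$$

We now state the weak-coupling result. The Rayleigh–Jeans spectrum of a truncated two-dimensional oscillator is well known [11,12]. In our units it is

$$
\nu(du)=n_0\,\delta(u)\,du+\frac{2u}{b(u+z)}\,du,\qquad 0\le u\le1 .\tag{9}
$$

In the condensed phase $\varepsilon\le1/2$, one has $z=0$, $b=1/\varepsilon$, and $n_0=1-2\varepsilon$. For $\varepsilon>1/2$, one has $n_0=0$, and $b,z>0$ are fixed by unit weight and mean $\varepsilon$. In both cases $b(\varepsilon+z)=1$.

*Let $K\to\infty$ in the ensemble (3), with $UN$, $\varepsilon$, and $\theta$ fixed. Then*

$$
f_\theta(s)\to F(s)=\Big|\int e^{-isu}\,\nu(du)\Big|^2\tag{10}
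$$

*in probability, together with all derivatives, uniformly on bounded intervals of $s$. The convergence of $f_\theta$ itself holds for any sequence $\gamma\to0$, on the runs whose scaled energy after the imprint, $\mathcal E_+=\mathcal E(\psi(0))$, stays below a fixed constant.*

The first step is to show that the interacting ensemble has the spectrum (9) when $\gamma\to0$. Write $\phi=\sum_k\sqrt{m_k}\,\xi_k$, with $\xi_k$ a unit vector in shell $k$. Under the uniform probability $\sigma$ on the unit sphere, the $\xi_k$ are uniformly distributed and independent of each other and of the weights. The weights have density $(M-1)!\prod_k m_k^k/k!$ on the simplex. For $k\ge1$ put

$$
\lambda_k=b(k/K+z),\qquad \bar m_k=\frac{k}{M\lambda_k},\qquad \Sigma=-\sum_{k\ge1}k\ln\lambda_k .
$$

By Stirling's formula, the logarithm of the density is

$$
\Sigma+\sum_{k\ge1}k\ln(m_k/\bar m_k)+O(K\ln K).
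$$

If $\langle\phi,\hat u\phi\rangle\le\varepsilon$, then $\sum\lambda_km_k\le1$. The inequality $\ln x\le x-1-(\sqrt x-1)^2$ then bounds the logarithm by

$$
\Sigma-M\,d(m)+o(M),\qquad d(m)=\sum_{k\ge1}\lambda_k\big(\sqrt{m_k}-\sqrt{\bar m_k}\big)^2 .\tag{11}
$$

Conversely,

$$
\sigma(\mathcal E\le\varepsilon)\ge e^{\Sigma-o(M)} .\tag{12}
$$

To see this, fix a small $\delta$ and take $m_k=(1-\delta)\bar m_k$ for $k>\delta^2K$. Share the remaining norm equally among the lower modes, and let each $m_k$ with $k\ge1$ vary by $K^{-4}$. For large $K$ this set has measure at least $e^{\Sigma-C\delta M}$, and on it $\langle\phi,\hat u\phi\rangle\le\varepsilon(1-\delta/2)$. Each mode has mean weight at most $C_\delta/M$, so averaging over the $\xi_k$ gives

$$
\mathbb E|\phi(\mathbf r)|^4\le2\big(\mathbb E|\phi(\mathbf r)|^2\big)^2\le C_\delta\,\varrho(\mathbf r)^2 .
$$

The mean interaction energy is thus $O(\gamma)$, and at least half of the set has $\mathcal E\le\varepsilon$ once $\gamma$ is small. Letting $\delta\to0$ proves Eq. (12).

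Equations (11) and (12) imply $d(m)\to0$ in probability in the ensemble (3). This fixes the spectrum at $u>0$, and normalization fixes the weight at $u=0$. The energy distribution of $\phi$ therefore tends to $\nu$. Its mean already accounts for the energy $\varepsilon$, so

$$
\gamma\|\phi\|_4^4\to0 .\tag{13}
$$

The same two bounds show that any event for the directions $\xi_k$ with $\sigma$-probability below $e^{-cM}$ remains negligible in the ensemble (3).

The second step is to show that the imprint preserves this spectrum. Let $\phi_>=\sum_{k>\delta K}\sqrt{\bar m_k}\,\xi_k$, which differs from the part of $\phi$ in these shells by $o(1)$ in norm. Under $\sigma$, Eq. (7) gives $\mathbb E\|A_\chi\phi_>\|^2\le C_\delta/K$.

An $\ell$-Lipschitz function on a product of unit spheres of dimension at least $D$ exceeds its mean by $\eta$ with probability at most $e^{-cD\eta^2/\ell^2}$ [13]. Here $D\ge\delta K$ and $\ell^2\le C\max\bar m_k\le C/K$, so this probability is exponentially small in $M$. Hence $\|A_\chi\phi_>\|\to0$ in the ensemble (3) as well.

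Applying Eq. (8) to the lower shells and letting $\delta\to0$, we obtain $\|A_\chi\phi\|\to0$. Since $\Theta$ is unitary, $\langle\Theta\phi,\chi(\hat u)\Theta\phi\rangle\to\int\chi\,d\nu$. As $\nu$ has no weight at $u\ge1$, the projection loses no norm in the limit, and $\psi(0)$ also has the limiting spectrum $\nu$.

The third step is the nonlinear evolution. Choose a smooth $\chi$, with $0\le\chi\le1$, that equals $1$ for $u\le1-\eta$ and vanishes for $u\ge1$. Put

$$
v(s)=e^{-is\hat u}\chi(\hat u)\Theta\phi\in\mathsf C .
$$

We use the multiplier theorem of Ref. [14]: for $H=-\nabla^2+V$ on the plane with $V\ge0$, the norm of $g(H)$ on $L^4$ is at most $C\max_{j\le2}\sup_{\lambda>0}|\lambda^jg^{(j)}(\lambda)|$. This bound is unchanged by rescaling $\lambda$, so $\|v(s)\|_4\le C_\eta\|\phi\|_4$ for bounded $s$, uniformly in $K$. Hölder's inequality, energy conservation, and Eq. (13) then give

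$$
\Big|\frac d{ds}\langle v,\psi\rangle\Big|=\gamma|\langle v,\mathcal N(\psi)\rangle|\le C_\eta\big(\gamma\|\phi\|_4^4\big)^{1/4}(2\mathcal E_+)^{3/4}\to0 .
$$

Both norms are conserved, so $\|\psi(s)-v(s)\|^2$ stays within $o(1)$ of its initial value, which is at most $2\eta+o(1)$. Letting $\eta\to0$ shows that $\|\psi(s)-e^{-is\hat u}\psi(0)\|\to0$, and Eq. (10) follows.

At fixed $UN$, the product $\gamma M$ is bounded. By Eq. (2), the cubic term in Eq. (1) is then a trilinear map on $\mathsf C$ whose norm is bounded independently of $K$. The condition on $\mathcal E_+$ is therefore automatic. Every derivative of $f_\theta$ is also uniformly bounded, so the derivatives converge too. Finally,

$$
\gamma^{1/4}\|\psi(0)\|_4\le\gamma^{1/4}\|v(0)\|_4+C\|\psi(0)-v(0)\|
$$

shows that $\mathcal E_+\to\varepsilon$. It does not matter whether $E$ is evaluated before the imprint or after it, as in Ref. [8]. This completes the proof.

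We next extract the half-width at fixed $UN$. In the condensed phase, with $n_1=1-n_0=2\varepsilon$,

$$
F(s)=n_0^2+2n_0n_1\frac{\sin s}{s}+2n_1^2\,\frac{1-\cos s}{s^2}.\tag{14}
$$

At zero temperature $n_1=0$, and $F\equiv1$. At any $n_1>0$, the fidelity falls at once and then oscillates about $n_0^2$. These are the qualitative features reported in Ref. [8].

To locate the first minimum, write

$$
F'(s)=\frac{2n_1}{s^3}\,[\,n_0s\,g_1(s)-n_1g_2(s)\,],\tag{15}
$$

with $g_1=s\cos s-\sin s$ and $g_2=2-2\cos s-s\sin s$. These satisfy $g_1'=-s\sin s$ and $g_2'=-g_1$. Let $s_1\simeq4.493$ be the first positive zero of $g_1$. The bracket is negative on $(0,s_1]$. On $(s_1,2\pi]$ its derivative $g_1+n_0sg_1'$ is positive, and at $2\pi$ it equals $4\pi^2n_0\ge0$.

Thus $F$ has a nondegenerate first minimum at a point $s^\star\in(s_1,2\pi]$. Since $F''(0)<0$ and Eq. (10) includes derivatives, the first minimum of $f_\theta$ converges to that of $F$. Defining $s_{1/2}<s^\star$ by $F(s_{1/2})=[1+F(s^\star)]/2$, we find

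$$
\frac{E_{\rm c}\tau_{1/2}}{\hbar}\to s_{1/2}(\varepsilon),\qquad 2.14<s_{1/2}<2.79\qquad(0<\varepsilon\le1/2).\tag{16}
$$

For the bounds, note that $1-F$ is a nonnegative combination of $1-\sin s/s$ and $1-2(1-\cos s)/s^2$. At $s=2.14$ each of these is below half its value at $s_1$. At $s=2.79$ each exceeds half its maximum. The end values are $s_{1/2}\simeq2.145$ for $\varepsilon\to0$ and $s_{1/2}\simeq2.783$ for $\varepsilon=1/2$.

For $\varepsilon>1/2$, the density of $\nu$ increases from zero to at most $2$. Integration by parts gives $F\le16/s^2$, so $F(6)<1/2$. Also $F$ decreases on $(0,\pi]$, being the characteristic function of a symmetric distribution on $[-1,1]$. In this range $E_{\rm c}\tau_{1/2}/\hbar$ therefore stays between a positive constant and $6$.

The energy dependence now follows from the choice of cutoff. If $E\to\infty$ at fixed $U$, $N$, and $\varepsilon$, then $\tau_{1/2}$ is of order $\hbar/E$, and $\tau_{1/2}<4\hbar/E$ with probability tending to one. The exponent is one and the limit is zero.

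In practice the cutoff is usually chosen so that the highest modes hold a prescribed number $n_{\rm cut}$ of atoms [8,9]. In the condensed phase, Eq. (9) gives $n_{\rm cut}=2N\varepsilon/K^2$. For large $N$ at fixed $UN$, Eq. (16) then reads

$$
\omega\tau_{1/2}\simeq s_{1/2}\left(\frac{n_{\rm cut}\,\hbar\omega}{2NE}\right)^{1/3},\tag{17}
$$

with a prefactor that varies by only about 30% over the whole condensed phase.

We turn to fixed $\gamma>0$, where collisions are no longer slow compared with dephasing and the evolution cannot be replaced by a linear one.

*In the ensemble (4), for any $b,z,\gamma>0$, any $\theta$, and all $s\ge0$,*

$$
\mathbb E\,|f_\theta(s)-f_0(s)|\le C\,K^{-\exp(-Cs)/32}.\tag{18}
$$

*There is also an $s_0>0$, independent of $K$, such that*

$$
\liminf_{K\to\infty}\mathbb E\,[1-f_\theta(s)]\ge c\,s^2\qquad(0\le s\le s_0).\tag{19}
$$

*The constants depend on $b$, $z$, and $\gamma$.*

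The fidelity thus loses a finite amount within a time of order $\hbar/E_{\rm c}$. Run by run, it loses the same amount without the imprint.

The proof combines the relative-energy method [15] with Yudovich's logarithmic estimate [16]. Invariance of a Gibbs state has been used before to control the spread of a perturbation in anharmonic lattices [17]. Here the projector is nonlocal, and the imprint changes the field on a whole half plane.

Adding $z$ to $\hat u$ changes only a global phase. We may therefore write the PGPE as

$$
i\dot\phi=\mathcal D(\phi)\equiv L\phi+\gamma\mathcal P\mathcal N(\phi),\qquad L=\hat u+z,
$$

where $\mathcal D=\partial\mathcal H/\partial\phi^*$. Let $\phi(s)$ be the solution without imprint, whose distribution is stationary. We compare $\psi(s)$ with $\Phi(s)=\mathcal P\Theta\phi(s)$, the field that is evolved first and imprinted afterwards. We write $[X]_p=(\mathbb E|X|^p)^{1/p}$ for a random number and $|||X|||_p=(\mathbb E\|X\|_p^p)^{1/p}$ for a random field.

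We first need moment bounds. The Hessian of $bM\mathcal H$ is at least $2bzM$. The Bakry–Émery criterion [18] and the Aida–Stroock inequality [19] then give, for a smooth function $G$ of the mode amplitudes,

$$
[G-\mathbb EG]_p\le C\sqrt{p/M}\;\big[\,|\nabla G|\,\big]_p\qquad(p\ge2).\tag{20}
$$

Quantities that are odd in $\phi$ have zero mean. Thus, for any unit vector $v\in L^2$,

$$
[\langle v,\phi\rangle]_p\le C\sqrt{p/M}.\tag{21}
$$

Since $\|\mathcal P\delta_{\mathbf r}\|^2=M\varrho(\mathbf r)$, the fields $\phi$, $\Phi$, and $L\Phi$ have pointwise moments at most $C\sqrt{p\,\varrho(\mathbf r)}$. The gradient of $\langle v,\mathcal N(\phi)\rangle$ is bounded by $C\|v|\phi|^2\|$, and similarly for $\Phi$. Equation (20) and Minkowski's inequality therefore yield

$$
[\langle v,\mathcal N(\phi)\rangle]_p+[\langle v,\mathcal N(\Phi)\rangle]_p\le C_p/\sqrt M .\tag{22}
$$

For the velocity we need the dependence on $p$. For a unit vector $v\in\mathsf C$, let $X=\operatorname{Re}\langle v,\mathcal D(\phi)\rangle=\frac12\partial_v\mathcal H$. Integration by parts in the weight (4) gives

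$$
\mathbb EX^{2q}=\frac{2q-1}{2bM}\,\mathbb E\big[X^{2q-2}\,\partial_vX\big],\qquad 0\le\partial_vX\le1+z+3\gamma\int|v|^2|\phi|^2 .
$$

As $[\partial_vX]_q\le Cq$, Hölder's inequality gives $[X]_{2q}\le Cq/\sqrt M$. Taking $v$ along $\mathcal P\Theta^*\mathcal P\delta_{\mathbf r}$ and using Eq. (2), we obtain at every time

$$
|||\Phi|||_p\le C\sqrt p,\qquad |||\dot\Phi|||_p\le Cp,\qquad |||\mathcal D(\Phi)|||_6\le C .\tag{23}
$$

The same bounds hold for $\phi$, which is the case $\theta=0$.

The field $\Phi$ nearly solves the PGPE. Because $\mathcal N(\Theta\phi)=\Theta\mathcal N(\phi)$, its residual $R=i\dot\Phi-\mathcal D(\Phi)$ is

$$
R=\mathcal P[\Theta,\hat u]\phi-\gamma\mathcal P\Theta\mathcal Q\,\mathcal N(\phi)+\gamma\mathcal P\,[\mathcal N(\Theta\phi)-\mathcal N(\Phi)] .
$$

The mean squared norm of the first term is at most $C/K$, by Eq. (21) and Eq. (7) with $\chi=\min(u,1)$. That of the second is at most $CK^{-1/2}$, by Eqs. (22) and (7). In the third term,

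$$
|\mathcal N(\Theta\phi)-\mathcal N(\Phi)|\le C(|\phi|^2+|\Phi|^2)\,|\mathcal Q\Theta\phi| ,
$$

and Eq. (21) gives $\int[\mathcal Q\Theta\phi(\mathbf r)]_4^2\,d\mathbf r\le C\|\mathcal Q\Theta\mathcal P\|_{\rm HS}^2/M$. Hence $|||R|||_2\le CK^{-1/4}$. Interpolation with $|||R|||_6\le C$ gives

$$
|||R|||_2+|||R|||_4\le CK^{-1/16}.\tag{24}
$$

Now put $w=\psi-\Phi$, so that $w(0)=0$, and introduce the relative energy

$$
\mathcal J=\mathcal H(\psi)-\mathcal H(\Phi)-2\operatorname{Re}\langle\mathcal D(\Phi),w\rangle
=\langle w,Lw\rangle+\frac\gamma2\int\big(\zeta^2+2|\Phi|^2|w|^2\big),
$$

where $\zeta=|\psi|^2-|\Phi|^2$. Since $|w|^4\le2\zeta^2+8|\Phi|^2|w|^2$, this energy controls the integrals of $|w|^2$, $|w|^4$, and $Y=|\Phi||w|^2+|w|^3$. Conservation of $\mathcal H(\psi)$ and Eq. (23) bound $|||\psi|||_2$, $|||\psi|||_4$, $|||Y|||_{4/3}$, and $J=\mathbb E\mathcal J$ at all times. Differentiating, and using the symmetry of the Hessian of $\mathcal H$, we have

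$$
\dot{\mathcal J}=2\gamma\operatorname{Re}\big\langle\dot\Phi,\;2|w|^2\Phi+w^2\Phi^*+|w|^2w\big\rangle-2\operatorname{Re}\big\langle R,\;i[\mathcal D(\psi)-\mathcal D(\Phi)]\big\rangle .
$$

The mean of the last term is at most $CK^{-1/16}$, by Eq. (24) and Hölder's inequality. The first term is at most $6\gamma\int|\dot\Phi|\,Y$, and we split this integral at $|\dot\Phi|=\Lambda$. The region below $\Lambda$ contributes at most $C\Lambda J$ on average. Above $\Lambda$, Eq. (23) gives

$$
\mathbb E\int_{|\dot\Phi|>\Lambda}|\dot\Phi|^4\le\Lambda^{4-p}(Cp)^p ,
$$

which is exponentially small in $\Lambda$ when $p$ is a small multiple of $\Lambda$. Hölder's inequality with $|||Y|||_{4/3}\le C$ now yields, for all $\Lambda$ above a fixed constant,

$$
\dot J\le C\big(\Lambda J+e^{-c\Lambda}+K^{-1/16}\big).
$$

Set $\tilde J=(J+K^{-1/16})/C_0$ with $C_0$ large, and choose $\Lambda=c^{-1}\ln(1/\tilde J)$. Then $d\tilde J/ds\le C\tilde J\ln(1/\tilde J)$, which integrates to

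$$
\mathbb E\|\psi(s)-\Phi(s)\|^2\le C\,K^{-\exp(-Cs)/16}.\tag{25}
$$

To pass to the fidelity, use the identity

$$
\langle\Phi(0),\Phi(s)\rangle=\langle\phi(0),\phi(s)\rangle-\langle\mathcal Q\Theta\phi(0),\mathcal Q\Theta\phi(s)\rangle .
$$

The last term is $O(K^{-1/2})$ in mean absolute value. The normalization in Eq. (5) is also under control. Equipartition gives $\mathbb E\langle\phi,\mathcal D(\phi)\rangle=1/b$, so $\mathbb E\|\phi\|^2\ge c$, and Eq. (20) bounds the variance of $\|\phi\|^2$ by $C/M$. Equation (25) therefore proves Eq. (18). Since $|\partial_s\langle\psi(0),\psi(s)\rangle|\le3\mathcal H(\psi(0))$, the difference $f_\theta-f_0$ also tends to zero in probability uniformly on bounded intervals.

It remains to prove Eq. (19), and by Eq. (18) we may take $\theta=0$. Write $\mathcal D=\mathcal D(\phi)$, and let $\Delta$ be the distance of $\mathcal D$ from the complex line through $\phi$. The distance of $\phi(s)$ from this line is $\|\phi\|\sqrt{1-f_0(s)}$. Equation (23) gives $\mathbb E\|\ddot\phi\|\le C$, so Taylor's formula implies

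$$
\mathbb E\Big[\|\phi\|\sqrt{1-f_0(s)}\Big]\ge s\,\mathbb E\Delta-Cs^2 .
$$

By the Cauchy–Schwarz inequality, it suffices to show that $\mathbb E\Delta\ge c$.

For a Hermitian $B$ on $\mathsf C$ with $\|B\|\le1$, put $V=B\big(\|\phi\|^2\mathcal D-\langle\phi,\mathcal D\rangle\phi\big)$, so that $\|V\|\le\|\phi\|^2\Delta$. Integration by parts in each mode amplitude gives

$$
b\,\mathbb E\langle\mathcal D,V\rangle=\frac1M\,\mathbb E\Big\{\|\phi\|^2\operatorname{Tr}\big[B(L+2\gamma|\phi|^2)\big]-\langle\phi,\mathcal D\rangle\operatorname{Tr}B\Big\}+O(1/M).\tag{26}
$$

The remainder comes from differentiating the two scalar factors in $V$.

We choose $B$ so that the interaction drops out. Let $\Pi$ project on $\hat u\le1/16$, and let $W=e^{iqx}$ be the boost with kinetic energy $E_{\rm c}/16$. The operator $B_0=W\Pi W^\dagger-\Pi$ has a kernel that vanishes on the diagonal. Its trace against any bounded function of position is therefore zero, whereas $\operatorname{Tr}B_0\hat u=\frac1{16}\operatorname{Tr}\Pi\ge cM$.

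The operator $W^\dagger\hat uW$ changes $k$ by at most one. On the shells $k\le K/16+j$, with $j$ fixed, its norm is at most $\frac1{16}+\frac1{16}+\frac18+o(1)$. Thus $\limsup_K\|\hat u^jW\Pi\|\le4^{-j}$ for every $j$, and so $\|\hat u\mathcal QW\Pi\|\to0$. The function $\mathbb E[\|\phi\|^2|\phi(\mathbf r)|^2]$ is bounded. Hence replacing $B_0$ by $B=\mathcal PB_0\mathcal P$ changes the averaged traces in Eq. (26) by only $o(M)$.

The right-hand side of Eq. (26) is therefore at least $c$ for large $K$. Since $\Delta\le\|\mathcal D\|$, the left-hand side is at most

$$
b\,(\mathbb E\Delta)^{1/2}\big(\mathbb E\|\mathcal D\|^3\|\phi\|^4\big)^{1/2}\le C(\mathbb E\Delta)^{1/2}.
$$

This gives $\mathbb E\Delta\ge c$ and proves Eq. (19).

The two regimes join when $\gamma$ is small but fixed. The constants in Eqs. (20)–(22) are uniform for $\gamma\le1$, so Duhamel's formula gives $|||\phi(s)-e^{-iLs}\phi|||_2\le C\gamma s$. Substituting $\phi=L^{-1}[\mathcal D-\gamma\mathcal P\mathcal N(\phi)]$ and integrating by parts, we find

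$$
\mathbb E\langle\phi,e^{-iLs}\phi\rangle=\frac{1}{bM}\operatorname{Tr}\big[\mathcal PL^{-1}e^{-iLs}\big]+O(\gamma).
$$

By Eq. (20), the variance of this overlap is $O(1/M)$. Together with Eq. (18), this yields $\limsup_K\mathbb E|f_\theta(s)-F(s)|\le C\gamma(1+s)$, where $F$ is built from the normalized spectrum (9) with the same $z$.

The physical picture is the same in both regimes. The imprint disturbs the gas near one line. The fidelity sums over all atoms, and the thermal atoms dephase long before that disturbance can cross the cloud.

These results have definite limits. They are asymptotic in $K$, and they do not cover the condensed phase at $\gamma$ of order one. At such couplings and negative chemical potential, they establish the finite drop and its independence of $\theta$, but not the value of $\tau_{1/2}$.

The runs of Ref. [8] have $m_{\rm a}UN/\hbar^2=10^4$. With $N=10^4$ and $n_{\rm cut}=3$, this means $K\lesssim80$ and $\gamma\gtrsim1$. We therefore exclude their fit as the high-energy law at fixed $U$, $N$, and $\varepsilon$, but we do not recompute their data. For $K=80$ and their trap frequency, $\hbar/E_{\rm c}\simeq0.02$ ms. This is far below the reported $\tau_0$, and we have no explanation for the difference.

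In conclusion, we have determined the initial fidelity decay of a phase-imprinted thermal Bose gas in a two-dimensional trap. At weak coupling it is the squared modulus of the Fourier transform of the Rayleigh–Jeans spectrum. Its half-width is set by the cutoff energy and obeys Eqs. (16) and (17) in the condensed phase. At negative chemical potential, the decay on this time scale is independent of the imprint for every interaction strength. In the regimes treated here, the lifetime of the soliton cannot be read from the initial decay and must be sought at later times or in a local observable. It remains open whether Eq. (18) extends to a strongly coupled condensate and across the Berezinskii–Kosterlitz–Thouless transition.

---

[1] S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999).

[2] J. Denschlag *et al.*, Science **287**, 97 (2000).

[3] D. L. Feder, M. S. Pindzola, L. A. Collins, B. I. Schneider, and C. W. Clark, Phys. Rev. A **62**, 053606 (2000).

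[4] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

[5] B. Jackson, N. P. Proukakis, and C. F. Barenghi, Phys. Rev. A **75**, 051601 (2007).

[6] K. J. Wright and A. S. Bradley, arXiv:1104.2691.

[7] S. P. Cockburn *et al.*, arXiv:1107.3855.

[8] H. Ohya, S. Watabe, and T. Nikuni, arXiv:1706.09135.

[9] P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and C. W. Gardiner, Adv. Phys. **57**, 363 (2008).

[10] T. M. Wright, P. B. Blakie, and R. J. Ballagh, arXiv:0912.5022.

[11] P. Aschieri, J. Garnier, C. Michel, V. Doya, and A. Picozzi, Phys. Rev. A **83**, 033838 (2011).

[12] K. Baudin *et al.*, arXiv:2007.11950.

[13] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, Providence, 2001).

[14] W. Hebisch, Colloq. Math. **60/61**, 659 (1990).

[15] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[16] V. I. Yudovich, USSR Comput. Math. Math. Phys. **3**, 1407 (1963).

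[17] P. Buttà, E. Caglioti, S. Di Ruzza, and C. Marchioro, arXiv:math-ph/0607023.

[18] D. Bakry and M. Émery, in *Séminaire de Probabilités XIX*, Lecture Notes in Mathematics Vol. 1123 (Springer, Berlin, 1985), p. 177.

[19] S. Aida and D. Stroock, Math. Res. Lett. **1**, 75 (1994).
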